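# Topological Quillen local algebras are exactly the transfinitely nilpotent ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that homotopy pro-nilpotent algebras over a spectral operad are TQ-local. We determine all TQ-local algebras, with no connectivity or finiteness assumptions: they are the limits of transfinite towers of principal extensions by trivial algebras. A canonical tower of this kind converges to the TQ-localization of every algebra. The class is strictly larger than Zhang's: for every $1\le r\le\infty$ we give a TQ-local $E_r$-ring spectrum that is not a retract of any limit of nilpotent ones. The main tool is a convergence theorem valid for every adjunction between presentable ∞-categories.

## 1. Introduction

### Setting

As in [Z], let $\mathcal R$ be a commutative ring spectrum and $\mathcal O$ an operad in $\mathcal R$-modules with $\mathcal O[0]=0$, satisfying the cofibrancy condition of [Z]. We work in the presentable ∞-category $\mathrm{Alg}_{\mathcal O}$, so all constructions are derived. See [PS] for the comparison with strict algebras.

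Let $\tau_j\mathcal O$ be the truncation of $\mathcal O$ to arities $\le j$. The map $\mathcal O\to\tau_1\mathcal O$ gives an adjunction
$$Q:\mathrm{Alg}_{\mathcal O}\rightleftarrows \mathrm{Mod}_{\mathcal O[1]}:U,\qquad \mathsf{TQ}=UQ .$$
The algebras $UM$ are called *trivial*. A *TQ-equivalence* is a map inverted by $Q$. An algebra $X$ is *TQ-local* if $\mathrm{Map}(-,X)$ inverts TQ-equivalences. This is the definition of [Z], applied to a fibrant model.

An algebra is *nilpotent* if it is restricted from a $\tau_j\mathcal O$-algebra for some $j$. It is *homotopy pro-nilpotent* if it is the limit of a small diagram of nilpotent algebras.

The *limit closure* of a class of objects is the smallest full subcategory that contains it and is closed under small limits. Following [He], an algebra is *pronilpotent* if it lies in the limit closure of the nilpotent algebras. Thus this notion allows iterated limits.

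### Previous results

Harper and Zhang [HZ] constructed TQ-localization by a small object argument. Building on Ching–Harper [CH1, CH2], Zhang proved the following.

**Theorem** ([Z, Theorem 1.6]). *Homotopy pro-nilpotent algebras are TQ-local.*

Since local objects are closed under limits, pronilpotent algebras are TQ-local too.

Heuts [He] later proved that Koszul duality is an equivalence exactly on the nilcomplete algebras. He also disproved the Francis–Gaitsgory conjecture [FG, 3.4.5] by finding a pronilpotent algebra that is not TQ-complete. Both nilcomplete and TQ-complete algebras are homotopy pro-nilpotent. These results do not say whether every TQ-local algebra can be built from nilpotent ones by limits.

For spaces and ordinary homology, the analogous question was settled by Dror and Dwyer [DD1, DD2]. For a general adjunction of presentable ∞-categories, Yanovski [Y, §2] showed that the local objects are generated by the image of the right adjoint under limits *and sufficiently filtered colimits*. His result assumes the reflection theorem, since proved in [RS]. He points out that his convergence theorem does not apply to the Dror–Dwyer tower.

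### New results

A *tower* is an inverse system indexed by ordinals. It is *continuous* if $Y_\lambda\simeq\lim_{\alpha<\lambda}Y_\alpha$ at nonzero limit ordinals.

A *principal extension* of an algebra $Z$ is the fibre of a map $Z\to UM$, with its projection to $Z$. Call $X$ *transfinitely nilpotent* if there is a continuous tower $(X_\alpha)_{\alpha\le\lambda}$ with $X_0=0$ and $X_\lambda\simeq X$ in which every $X_{\alpha+1}\to X_\alpha$ is a principal extension.

Every algebra $X$ maps to a canonical continuous tower of principal extensions:
$$\Gamma_0X=0,\qquad \Gamma_{\alpha+1}X=\mathrm{fib}\big(\Gamma_\alpha X\to U\,\mathrm{cofib}(QX\to Q\Gamma_\alpha X)\big).$$
Its first stage is $\Gamma_1X=\mathsf{TQ}(X)$. Let $D$ be the Brown–Comenetz dual of $\mathcal O[1]$.

**Theorem A.** *For every $\mathcal O$-algebra $X$, the tower $\Gamma_\alpha X$ is eventually constant, with value the TQ-localization of $X$. The following are equivalent:*

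- *(a) $X$ is TQ-local.*
- *(b) $X\to\Gamma_\alpha X$ is an equivalence for all large $\alpha$.*
- *(c) $X$ is transfinitely nilpotent.*
- *(d) $X$ lies in the limit closure of the trivial algebras $U(\Sigma^nD)$, $n\in\mathbb Z$.*
- *(e) $X$ is pronilpotent.*

The implication (e)⇒(a) is Zhang's. The convergence statement and the implications starting from (a) are new. The next theorem shows that a single limit does not suffice.

**Theorem B.** *Let $k$ be a field. There is a discrete nonunital commutative $k$-algebra $X$ with the following property. Let $\mathcal R$ be a commutative ring spectrum with a map to $Hk$, such as the sphere. Let $\mathcal O$ be the nonunital $E_r$-operad in $\mathcal R$-modules, with $1\le r\le\infty$. Then, as an $\mathcal O$-algebra:*

1. *$X$ is a principal extension of a homotopy pro-nilpotent algebra, and hence is TQ-local.*
2. *$X$ is not a retract of any homotopy pro-nilpotent algebra.*

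In particular, $X$ is not even a retract of its TQ-completion or of its nilcompletion.

Theorem A comes from a general result. Let $F:\mathcal A\rightleftarrows\mathcal B:U$ be an adjunction of presentable ∞-categories. Let $\mathcal W$ be the class of maps inverted by $F$, and $\mathcal W^\perp$ the class of maps right orthogonal to $\mathcal W$. An object $Z$ is *$F$-local* if $Z\to *$ lies in $\mathcal W^\perp$.

**Theorem C.** *Given a map $X\to Y$ in $\mathcal A$, define a continuous tower under $X$ by*
$$Y_0=Y,\qquad Y_{\alpha+1}=Y_\alpha\times_{UFY_\alpha}UFX .$$
*This tower is eventually constant. For large $\alpha$, the map $X\to Y_\alpha$ lies in $\mathcal W$ and $Y_\alpha\to Y$ lies in $\mathcal W^\perp$. In particular, the $F$-local objects are exactly the limit closure of the image of $U$.*

This removes the filtered colimits from Yanovski's generation result. The successor step is classical: compare the homology correction of [DD2] and the pullback construction of [CHK]. What is new is convergence in this generality. No large cardinal axiom is used. The ordinal we obtain depends on the given map, and we claim no uniform bound.

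Section 3 gives further consequences: an optimal TQ-Whitehead theorem, a Koszul duality for all pronilpotent dg algebras, and a description of the local spaces and spectra for every generalized homology theory.

## 2. Convergence of long towers

The difficulty is that $F$ need not commute with the limits in the tower. We avoid computing $F$ at limit stages by testing the tower against small objects.

Write $\emptyset$ for an initial object. Call a morphism *negligible* if it factors up to homotopy through $\emptyset$.

**Proposition 2.1.** *Let $\Phi:\mathcal D\to\mathcal E$ be a colimit-preserving functor between presentable ∞-categories. Call $W\in\mathcal D$ acyclic if $\Phi W$ is initial. Let $(Y_\alpha)$ be a continuous tower in $\mathcal D$, indexed by all ordinals. Assume:*

1. *For every acyclic $W$, the spaces $\mathrm{Map}(W,\emptyset)$ and $\mathrm{Map}(W,Y_\alpha)$ are contractible.*
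2. *Every map $\Phi Y_{\alpha+1}\to\Phi Y_\alpha$ is negligible.*

*Then $Y_\lambda$ is initial for some $\lambda$.*

*Proof.* Choose a regular cardinal $\kappa$ such that $\mathcal D$ is $\kappa$-compactly generated and the right adjoint of $\Phi$ preserves $\kappa$-filtered colimits. Then $\Phi$ preserves $\kappa$-compact objects.

**Step 1.** *For every $\beta$ there is $\alpha>\beta$ such that, for every $\kappa$-compact $W$, every composite $W\to Y_\alpha\to Y_\beta$ is negligible.*

The equivalence classes of objects $W\to Y_\beta$ of $\mathcal D_{/Y_\beta}$ with $W$ $\kappa$-compact form a set $S$. For $\alpha>\beta$, let $S_\alpha\subseteq S$ consist of those that lift to $Y_\alpha$. These subsets decrease with $\alpha$. Since $S$ is a set, there is an $\alpha>\beta$ with
$$S_\alpha=S_{\alpha+1}.$$

Let $w_0:W_0\to Y_\beta$ belong to $S_\alpha$. It lifts to $Y_{\alpha+1}$. Let $u:W_0\to Y_\alpha$ be the projection of such a lift. By (2), $\Phi u$ factors as
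$$\Phi W_0\xrightarrow{\,e\,}\emptyset\to\Phi Y_\alpha .$$

Write $Y_\alpha$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $Z_i$. Then $u$ factors through some $u':W_0\to Z_i$. Consider the two maps $\Phi W_0\to\Phi Z_i$ given by $\Phi u'$ and by $e$. They become homotopic in $\Phi Y_\alpha=\operatorname{colim}\Phi Z_i$. Since $\Phi W_0$ is $\kappa$-compact, they become homotopic at some later stage $Z_{i'}$.

Put $W_1=Z_{i'}$, and let $w_1$ be the composite $W_1\to Y_\alpha\to Y_\beta$. We have constructed a map $W_0\to W_1$ over $Y_\beta$ such that $\Phi W_0\to\Phi W_1$ is negligible. Moreover, $w_1$ again belongs to $S_\alpha$.

We can therefore repeat the construction. This gives a sequence $W_0\to W_1\to W_2\to\cdots$ over $Y_\beta$, with colimit $W_\infty$. Its image under $\Phi$ refines to a sequence
$$\Phi W_0\to\emptyset\to\Phi W_1\to\emptyset\to\cdots .$$
By cofinality the colimit of this sequence is initial, so $W_\infty$ is acyclic. By (1), the map $\mathrm{Map}(W_\infty,\emptyset)\to\mathrm{Map}(W_\infty,Y_\beta)$ is an equivalence. Hence $W_\infty\to Y_\beta$ is negligible, and so is $w_0$.

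**Step 2.** Choose $\beta_0<\beta_1<\cdots$ so that Step 1 holds for each pair $(\beta,\alpha)=(\beta_n,\beta_{n+1})$. Put $\lambda=\sup\beta_n$, so that $Y_\lambda\simeq\lim_nY_{\beta_n}$. It suffices to show that
$$\mathrm{Map}(G,\emptyset)\to\mathrm{Map}(G,Y_\lambda)$$
is an equivalence for every $\kappa$-compact $G$.

Fix $y:G\to Y_\lambda$. Let $V_n$ be the fibre of $\mathrm{Map}(G,\emptyset)\to\mathrm{Map}(G,Y_{\beta_n})$ over the image of $y$. We must show that $\lim V_n$ is contractible.

Let $m\ge0$, with $S^{-1}$ the empty space. A map $\sigma:S^{m-1}\to V_{n+1}$ determines a commutative square
$$\begin{array}{ccc}S^{m-1}\otimes G&\longrightarrow&\emptyset\\ \downarrow&&\downarrow\\ G&\longrightarrow&Y_{\beta_{n+1}}.\end{array}$$
It therefore determines a map to $Y_{\beta_{n+1}}$ from the $\kappa$-compact object $W=G\sqcup_{S^{m-1}\otimes G}\emptyset$.

By Step 1, the composite $W\to Y_{\beta_n}$ lifts to $\emptyset$. Such a lift is a diagonal filler for the square with $Y_{\beta_n}$ in the corner. Equivalently, the composite of $\sigma$ with $V_{n+1}\to V_n$ extends over the disc $D^m$.

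For $m=0$ this shows that every $V_n$ is nonempty. For $m=1$ it shows that each transition map is constant on $\pi_0$. For $m\ge2$ it shows that each transition map is trivial on $\pi_{m-1}$, at every basepoint. Thus $\lim\pi_0V_n$ is a point, so $\lim V_n$ is nonempty. The Milnor exact sequences now show that $\lim V_n$ is contractible. ∎

We return to the adjunction $F\dashv U$. The class $\mathcal W$ is closed under composition and pushouts. As a full subcategory of $\mathrm{Fun}(\Delta^1,\mathcal A)$, it is the pullback of the colimit-preserving functors
$$\mathrm{Fun}(\Delta^1,\mathcal A)\to\mathrm{Fun}(\Delta^1,\mathcal B)\leftarrow\mathcal B .$$
So it is closed under colimits and presentable, and hence generated under colimits by a set.

By [L, 5.5.5.7], $(\mathcal W,\mathcal W^\perp)$ is a factorization system. The class $\mathcal W^\perp$ is closed under composition, pullback, and limits of arrows [L, 5.2.8.6]. By adjunction it contains $Ug$ for every morphism $g$ of $\mathcal B$.

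**Proposition 2.2.** *Let $X\to Y_\alpha\to Y$ be a continuous tower of factorizations of a map $X\to Y$, indexed by all ordinals. Assume:*

1. *Every $Y_\alpha\to Y$ lies in $\mathcal W^\perp$.*
2. *Every $FY_{\alpha+1}\to FY_\alpha$ factors through $FX$ in $\mathcal B_{FX/}$.*

*Then $X\to Y_\lambda$ lies in $\mathcal W$ for some $\lambda$.*

*Proof.* Factor the map as $X\to L\to Y$, with the first map in $\mathcal W$ and the second in $\mathcal W^\perp$. By orthogonality, the space of maps $L\to Y_\alpha$ under $X$ and over $Y$ is contractible. So the tower lifts to a continuous tower in the presentable ∞-category $\mathcal D=(\mathcal A_{L/})_{/Y}$, whose initial object is $L$.

The functor $F$ induces a colimit-preserving functor
$$\Phi:\mathcal D\to\mathcal B_{FL/}\simeq\mathcal B_{FX/}.$$
An object $W$ is acyclic exactly when $L\to W$ lies in $\mathcal W$. Since $L\to Y$ and $Y_\alpha\to Y$ lie in $\mathcal W^\perp$, orthogonality gives hypothesis (1) of Proposition 2.1. Hypothesis (2) is assumed. Hence $L\simeq Y_\lambda$ for some $\lambda$. ∎

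**Proof of Theorem C.** The map $Y_{\alpha+1}\to Y_\alpha$ is a pullback of $UFX\to UFY_\alpha$, so it lies in $\mathcal W^\perp$. By transfinite induction, so does every $Y_\alpha\to Y$.

Transpose the defining pullback square along the adjunction $\mathcal A_{X/}\rightleftarrows\mathcal B_{FX/}$. This factors the transition map as
$$FY_{\alpha+1}\to FX\to FY_\alpha$$
under $FX$. Proposition 2.2 now gives $\lambda$ such that $FX\to FY_\lambda$ is an equivalence. Then $Y_{\lambda+1}\to Y_\lambda$ is a pullback of an equivalence. By induction the tower is constant from $\lambda$ on.

For the last assertion take $Y=*$. By induction every $Y_\alpha$ lies in the limit closure of the image of $U$. If $X$ is $F$-local, then $X\to Y_\lambda$ is a map in $\mathcal W$ between $F$-local objects, hence an equivalence. Conversely, the $F$-local objects contain the image of $U$ and are closed under limits. ∎

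## 3. Proof of Theorem A, and consequences

We need a standard lemma. For a ring spectrum $A$, let $D_A$ be its Brown–Comenetz dual. It is the $A$-module with $\pi_0\mathrm{Map}_A(M,D_A)=\mathrm{Hom}(\pi_0M,\mathbb Q/\mathbb Z)$.

**Lemma 3.1.** *Every $A$-module lies in the limit closure of the modules $\Sigma^nD_A$, $n\in\mathbb Z$.*

*Proof.* Put $M_0=M$. Given $M_j$, choose a map $M_j\to P_j$ to a product of shifts of $D_A$ that is injective on homotopy groups. Let $M_{j+1}$ be its fibre.

The maps $M_{j+1}\to M_j$ vanish on homotopy groups. Hence $\lim M_j=0$ and $M\simeq\lim M/M_j$. Finally, $M/M_0=0$, and $M/M_{j+1}$ is the fibre of a map $M/M_j\to\Sigma P_j$. ∎

**Proof of Theorem A.** For any map of algebras $X\to Z$, stability of $\mathrm{Mod}_{\mathcal O[1]}$ identifies $QX$ with the fibre of $QZ\to\mathrm{cofib}(QX\to QZ)$. Since $U$ preserves limits,
$$Z\times_{UQZ}UQX\simeq\mathrm{fib}\big(Z\to U\,\mathrm{cofib}(QX\to QZ)\big).$$
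So $\Gamma_\alpha X$ is the tower of Theorem C for the map $X\to0$. This proves the first assertion and (a)⇒(b).

The implication (b)⇒(c) is immediate. By Lemma 3.1, the limit closure in (d) contains every trivial algebra, so (c)⇒(d) follows by transfinite induction. Trivial algebras are nilpotent, which gives (d)⇒(e). Finally, (e)⇒(a) follows from Zhang's theorem. ∎

The same argument applied to a map $X\to Y$ gives a relative statement. A map of algebras is right orthogonal to all TQ-equivalences if and only if it is the composite of a continuous tower of principal extensions.

The first corollary is the optimal form of the Whitehead theorem [Z, Theorem 1.8].

**Corollary 3.2.** *The pronilpotent algebras form a presentable, reflective subcategory of $\mathrm{Alg}_{\mathcal O}$, equivalent to its localization at the TQ-equivalences. This is the only limit-closed full subcategory that contains the trivial algebras and on which $\mathsf{TQ}$ detects equivalences.*

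*Proof.* The TQ-local algebras form an accessible localization [L, 5.5.4.15–16], and $\mathsf{TQ}$ detects equivalences between them. By Theorem A they are the pronilpotent algebras.

Let $\mathcal K$ be any subcategory as in the second sentence. By Theorem A it contains every TQ-local algebra. For $X\in\mathcal K$, the localization map of $X$ is then a TQ-equivalence within $\mathcal K$. So it is an equivalence, and $X$ is local. ∎

By [He], pronilpotent algebras do not in general embed in the ∞-categorical conilpotent coalgebras of [FG]. Strict conilpotent dg coalgebras up to quasi-isomorphism form a different ∞-category; see [PRY]. With that target, the predicted equivalence holds.

**Corollary 3.3.** *Let $\mathcal P$ be a dg operad over a field $k$ of characteristic zero, with $\mathcal P(0)=0$ and $\mathcal P(1)=k$. The bar construction induces an equivalence of ∞-categories*
$$\{\text{pronilpotent }\mathcal P\text{-algebras}\}\simeq\{\text{conilpotent dg }B\mathcal P\text{-coalgebras}\}[\text{quasi-isomorphisms}^{-1}].$$

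*Proof.* We use two standard facts about the adjunction $\Omega\dashv B$ (see [LV, Chapter 11], [DH]). Every $\Omega C$ is cofibrant, and the counit $\Omega BA\to A$ is a quasi-isomorphism.

The complex of indecomposables of $\Omega C$ is $C$. So there are natural equivalences $Q\Omega C\simeq C$ and $QA\simeq BA$. Thus $B$ sends TQ-equivalences to quasi-isomorphisms, and $\Omega$ sends quasi-isomorphisms to TQ-equivalences.

Let $\eta:C\to B\Omega C$ be the unit. By a triangle identity, $\Omega\eta$ is a quasi-isomorphism. Hence so is $\eta\simeq Q\Omega\eta$. Therefore $B$ and $\Omega$ induce inverse equivalences between algebras localized at TQ-equivalences and coalgebras localized at quasi-isomorphisms.

So far the argument is formal. Corollary 3.2, with $\mathcal R=Hk$, identifies the first localization with the pronilpotent algebras. ∎

The next corollary extends the Dror–Dwyer description of local spaces to every homology theory.

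**Corollary 3.4.** *Let $E$ be any spectrum and $IE$ its Brown–Comenetz dual. The $E$-local spectra are the limit closure of the $\Sigma^nIE$, $n\in\mathbb Z$. The $E$-local spaces are the limit closure of the $\Omega^\infty\Sigma^nIE$.*

*Proof.* Apply Theorem C to $E\otimes-$ and to $E\otimes\Sigma^\infty_+(-)$. Their right adjoints are $\mathrm{map}(E,-)$ and $\Omega^\infty\mathrm{map}(E,-)$. Now use Lemma 3.1 for the sphere spectrum. ∎

Finally, consider the iterated completion tower of [DD1], set up for general adjunctions in [Y]. It is a continuous tower of coaugmented functors $T_\alpha$ with the following properties, which are all that we use:

- $T_0=UF$.
- $T_\alpha$ is the monad of an adjunction $F_\alpha\dashv U_\alpha$, and $F$ factors through $F_\alpha$.
- $T_{\alpha+1}\to T_\alpha$ is the projection $\mathrm{Tot}(T_\alpha^{\bullet+1})\to T_\alpha$.

For $F=Q$, the functor $T_1$ is TQ-completion.

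**Corollary 3.5.** *For any adjunction of presentable ∞-categories and any $X$, the tower $T_\alpha X$ is eventually constant, with value the $F$-localization of $X$.*

*Proof.* By induction, each $T_\alpha$ takes $F$-local values and inverts $\mathcal W$.

The coaugmented cosimplicial object $X\to T_\alpha^{\bullet+1}X$ splits after applying $F_\alpha$, hence after applying $F$. So $FT_{\alpha+1}X\to FT_\alpha X$ factors under $FX$ through $\mathrm{Tot}(FT_\alpha^{\bullet+1}X)\simeq FX$. By Proposition 2.2, some $X\to T_\lambda X$ lies in $\mathcal W$.

Applying $T_\lambda^n$ to this map, for $n\ge1$, shows that one coface in each degree of $T_\lambda^{\bullet+1}X$ is an equivalence. Hence this cosimplicial object is constant, and $T_{\lambda+1}X\simeq T_\lambda X$. Induction gives constancy from $\lambda$ on. ∎

## 4. Proof of Theorem B

### 4.1 The algebra

Let $A=k[t,v_1,v_2,\dots]$, with all variables in degree one. This is an auxiliary grading, not a homological one. Put
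$$\widehat A=\prod_{j\ge0}A_j,\qquad \mathfrak m=\prod_{j\ge1}A_j .$$
Let $G$ be the free graded $A$-module on degree zero generators $e_{n,i}$, for $n\ge1$ and $0\le i\le n$. Put $\widehat G=\prod_jG_j$. Define an $A$-linear map $d:G\to G$ by
$$d(e_{n,i})=t\,e_{n,i}-v_n\,e_{n,i-1},\qquad e_{n,-1}=0 .$$
Considering the highest power of $t$ shows that $d$ is injective. Since $d$ is homogeneous, it extends to an injective $\widehat A$-linear endomorphism of $\widehat G$.

Let $H=G+\mathfrak m\widehat G$, where $\mathfrak m\widehat G$ consists of *finite* sums of products. This is an $\widehat A$-submodule of $\widehat G$. Set
$$M=\widehat G/dH,\qquad K=d\widehat G/dH,\qquad \overline M=M/K=\prod_jG_j/dG_{j-1}.$$
Then $\mathfrak mK=0$. The algebra of Theorem B is
$$X=\mathfrak m\oplus M,\qquad (a,x)(b,y)=(ab,\,ay+bx).$$

**Proof of Theorem B(1).** Put $\overline X=X/K=\mathfrak m\oplus\overline M$, and give $G_j/dG_{j-1}$ weight $j+1$. Then $\overline X$ is the limit of its quotients by weights $>j$. These quotients are nilpotent and the transition maps are surjective. So $\overline X$ is homotopy pro-nilpotent.

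There is a fibre sequence of $\widehat A$-modules $M\to\overline M\to\Sigma K$, in which $\Sigma K$ is restricted along $\widehat A\to k$. The trivial square-zero extension functor $N\mapsto\widehat A\oplus N$, with values in $E_\infty$-$k$-algebras over $\widehat A$, preserves limits. Also
$$\widehat A\oplus\Sigma K\simeq\widehat A\times_k(k\oplus\Sigma K).$$
Passing to augmentation ideals gives
$$X\simeq\overline X\times_{\mathfrak m\times U(\Sigma K)}\mathfrak m\simeq\mathrm{fib}\big(\overline X\to U(\Sigma K)\big).$$
Restriction from nonunital $E_\infty$-$k$-algebras to $\mathcal O$-algebras preserves limits, trivial algebras and nilpotent algebras. This proves (1). ∎

### 4.2 A nonzero element

Consider the elements of $\widehat G$
$$w=\sum_{n\ge1}\sum_{i=0}^nt^iv_n^{\,n-i}e_{n,i},\qquad u=\sum_{n\ge1}t^{n+1}e_{n,n}.$$
The inner sums telescope under $d$, so $dw=u$.

**Lemma 4.1.** *The class of $u$ in $M$ is nonzero.*

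*Proof.* Since $d$ is injective, we must show that $w\notin H$. Suppose that
$$w=g+\sum_{l=1}^sf_lg_l,\qquad g\in G,\quad f_l\in\mathfrak m,\quad g_l\in\widehat G .$$
The element $g$ involves only finitely many generators. Taking the coefficient of $e_{n,0}$ therefore shows that $v_n^{\,n}\in(f_1,\dots,f_s)\widehat A$ for all large $n$.

Choose $s+1$ such indices $n_0,\dots,n_s$ and set all other variables to zero. We obtain a proper ideal of $k[[v_{n_0},\dots,v_{n_s}]]$ that has $s$ generators and contains a power of every variable. Its height is $s+1$, contradicting Krull's height theorem. ∎

Let $G_{\mathbb Z}$ and $\widehat G_{\mathbb Z}$ be defined like $G$ and $\widehat G$, with $\mathbb Z$ in place of $k$. The identity $dw=u$ holds in $\widehat G_{\mathbb Z}$. Let $\rho:\widehat G_{\mathbb Z}\to M$ be the natural map.

**Lemma 4.2.** *If $\theta:\widehat G_{\mathbb Z}\to M$ is $\mathbb Z[t]$-linear and agrees with $\rho$ on every $e_{n,i}$, then $\theta(u)\ne0$.*

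*Proof.* For $m\ge1$ put $u_m=\sum_{n\ge m}t^{n-m}e_{n,n}$. Then $u_m=e_{m,m}+tu_{m+1}$ and $u=t^2u_1$.

The differences $\delta_m=\theta(u_m)-\rho(u_m)$ satisfy $\delta_m=t\delta_{m+1}$. So the image of $\delta_m$ in $\overline M$ is divisible by every power of $t$, and is zero for degree reasons. Thus every $\delta_m$ lies in $K$.

Since $tK=0$, we get $\delta_m=t\delta_{m+1}=0$. Hence $\theta(u)=\rho(u)$, which is nonzero by Lemma 4.1. ∎

### 4.3 An extension property of limits of nilpotent modules

Let $\Pi$ be the commutative monoid of monomials in $t,v_1,v_2,\dots$. Let $\Lambda=\mathbb S[\Pi]$, an $E_\infty$-ring spectrum. Let $I^j$ be the $\Lambda$-module spanned by the monomials of degree $\ge j$. Then $\Lambda=\mathbb S\oplus I^1$ is augmented over $\mathbb S$.

Let $\mathcal T$ be the thick subcategory of $\mathrm{Mod}_\Lambda$ generated by all modules restricted along $\Lambda\to\mathbb S$.

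**Lemma 4.3.** *For $j\ge1$, the map of spectra $\mathbb S\otimes_\Lambda I^{j+1}\to\mathbb S\otimes_\Lambda I^j$ is null.*

*Proof.* Everything is graded by $\Pi$. So $\mathbb S\otimes_\Lambda I^j=\bigoplus_{\mu\in\Pi}B_{j,\mu}$ with connective summands, and the map respects these decompositions.

Let $J$ be the augmentation ideal of $\mathbb Z[\Pi]$. The integral homology of $B_{j,\mu}$ is the multidegree $\mu$ part of $\mathrm{Tor}^{\mathbb Z[\Pi]}_*(\mathbb Z,J^j)$. We compute it with the Koszul resolution of $\mathbb Z$. The resulting complex has one generator in degree $|\sigma|$ for each set $\sigma$ of variables dividing $\mu$ with $|\sigma|\le|\mu|-j$.

For $\mu=1$ this complex is zero. Otherwise it is the brutal truncation, to degrees $\le|\mu|-j$, of the exact complex spanned by all sets of variables dividing $\mu$. Its homology is therefore free and concentrated in degree $|\mu|-j$.

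So $B_{j,\mu}$ is a possibly empty wedge of spheres of dimension $|\mu|-j$. Likewise $B_{j+1,\mu}$ is a wedge of spheres of dimension $|\mu|-j-1$. Every map $B_{j+1,\mu}\to B_{j,\mu}$ is therefore null. ∎

For a $\Lambda$-module $P$, put $C(P)=\lim_j(\Lambda/I^j\otimes_\Lambda P)$.

**Lemma 4.4.** *Let $N$ be a retract of the limit of a small diagram in $\mathcal T$. Then every $\Lambda$-module map $P\to N$ extends up to homotopy over $P\to C(P)$.*

*Proof.* If $N$ is restricted from $\mathbb S$, then
$$\mathrm{map}_\Lambda(I^j\otimes_\Lambda P,N)\simeq\mathrm{map}_{\mathbb S}\big((\mathbb S\otimes_\Lambda I^j)\otimes(\mathbb S\otimes_\Lambda P),N\big).$$
By Lemma 4.3, the colimit of these spectra over $j$ vanishes. Vanishing of the colimit of the left side is a thick condition on $N$, so it holds for all $N\in\mathcal T$.

For $N\in\mathcal T$, the composite
$$\operatorname{colim}_j\mathrm{map}_\Lambda(\Lambda/I^j\otimes_\Lambda P,N)\to\mathrm{map}_\Lambda(C(P),N)\to\mathrm{map}_\Lambda(P,N)$$
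is therefore an equivalence. So the second map has a section as a natural transformation of functors on $\mathcal T$. Passing to limits, it has a section whenever $N$ is the limit of a diagram in $\mathcal T$. Surjectivity on $\pi_0$ is inherited by retracts. ∎

Now let $\mathcal O$ be as in Theorem B. Every $\mathcal O$-algebra $N$ has an underlying nonunital $E_1$-ring spectrum, with unitalization $N^+=\mathbb S\oplus N$.

**Lemma 4.5.** *If $N$ is nilpotent, then as a left $N^+$-module it has a finite filtration whose quotients are restricted along $N^+\to\mathbb S$.*

*Proof.* We use the adic filtration; compare [HH] and [BM]. Say $N$ is a $\tau_j\mathcal O$-algebra.

Consider filtered $\mathcal R$-modules $V^0\leftarrow V^1\leftarrow\cdots$ with the Day convolution product. Write $V(a)$ for the filtered module equal to $V$ in filtrations $\le a$ and zero above. Let $\mathrm{Fil}_+$ consist of the filtered modules for which $V^1\to V^0$ is an equivalence. It is closed under limits, colimits and tensor products.

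Evaluation at $0$ is a functor from $\tau_j\mathcal O$-algebras in $\mathrm{Fil}_+$ to $\tau_j\mathcal O$-algebras. It preserves limits and sifted colimits, so it has a left adjoint $\mathrm{ad}$. This left adjoint sends the free algebra on $V$ to the free algebra on $V(1)$, namely
$$\bigoplus_{i=1}^j\big(\mathcal O[i]\otimes V^{\otimes i}\big)_{h\Sigma_i}(i).$$
Thus, for free $N$, the unit $N\to(\mathrm{ad}\,N)^0$ is an equivalence and $(\mathrm{ad}\,N)^{j+1}=0$. Both statements pass to geometric realizations, so they hold for every $\tau_j\mathcal O$-algebra.

Regard $\mathrm{ad}\,N$ as a filtered nonunital $E_1$-ring spectrum and adjoin a unit. This gives a filtered ring spectrum $B$ with
$$B^0=N^+,\qquad B^1=N,\qquad B^{j+1}=0,\qquad \mathrm{gr}^0B=\mathbb S .$$
The $B^i$ form a tower of left $B^0$-modules. The action of $B^0$ on $B^i/B^{i+1}$ is restricted from $\mathrm{gr}^0B$. ∎

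### 4.4 Proof of Theorem B(2)

Suppose that $X$ is a retract of $\lim_sN_s$, with every $N_s$ nilpotent.

The monomials of positive degree define a map of nonunital $E_1$-ring spectra $I^1\to\mathfrak m\to X$. Composing gives compatible maps $I^1\to N_s$. These make the $N_s$ a diagram of $\Lambda$-modules, and make $X$ a $\Lambda$-module retract of its limit. By Lemma 4.5, every $N_s$ lies in $\mathcal T$.

Since $X$ is discrete, its $\Lambda$-module structure is determined by the evident action of $\mathbb Z[\Pi]$. So $M$ is a $\Lambda$-module summand of $X$, and Lemma 4.4 applies to $M$.

Let $\mathbf G$ be the free $\Lambda$-module on the $e_{n,i}$. Let $\mathbf d:\mathbf G\to\mathbf G$ be given by the formula for $d$, and let $P$ be its cofibre.

Consider the map $\mathbf G\to M$ sending each generator to its class. Its composite with $\mathbf d$ is null, because $\mathbf G$ is free and $d(e_{n,i})\in dH$. So it extends over $P$. By Lemma 4.4, it then extends over $C(P)$.

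The tower $\Lambda/I^j\otimes_\Lambda\mathbf G$ has surjective transition maps on all homotopy groups, and its $\pi_0$ is $G_{\mathbb Z}/J^jG_{\mathbb Z}$. Hence $\pi_0C(\mathbf G)=\widehat G_{\mathbb Z}$, and $C(\mathbf d)$ induces $d$ on this group.

The composite $C(\mathbf G)\to C(P)\to M$ therefore induces a $\mathbb Z[\Pi]$-linear map
$$\theta:\widehat G_{\mathbb Z}\to M$$
that agrees with $\rho$ on the generators and satisfies $\theta d=0$. Then $\theta(u)=\theta(dw)=0$, contradicting Lemma 4.2. ∎
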